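\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\colim}{\operatorname{colim}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Auslander-Reiten sequences and irreducible morphisms]{Auslander-Reiten sequences and irreducible morphisms beyond Krull-Schmidt categories}
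\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a short exact sequence of modules over any ring is an Auslander-Reiten sequence if and only if both of its morphisms are irreducible. The same holds in every complete and cocomplete quasi-abelian category with exact filtered colimits, and for triangles with non-zero middle term in every compactly generated stable $\infty$-category. This removes the Krull-Schmidt hypothesis from a characterisation theorem of Shah for these categories. We also prove that the hypothesis cannot be removed in general, even for abelian categories.
\end{abstract}
\maketitle

\section{Introduction}

Among the many ways of recognising an Auslander-Reiten sequence, one asks for nothing except irreducibility: a short exact sequence $X\xrightarrow{f}Y\xrightarrow{g}Z$ of finitely generated modules over an artin algebra is an Auslander-Reiten sequence precisely when $f$ and $g$ are irreducible (see \cite[Prop. V.5.9]{ARS}). In \cite[Thm. 4.19]{Shah}, Shah proved that this is one of six equivalent conditions (see Definition \ref{def:six}) on a short exact sequence in any skeletally small, quasi-abelian, Krull-Schmidt category. The other five concern almost split morphisms, and their equivalence is known to need no finiteness assumption; see \cite[Thm. 2.14]{AR4} for abelian categories and \cite[\S 2]{INP} for extriangulated ones. The irreducibility criterion is different. The proofs of it that we know either decompose a test object into finitely many indecomposables or presuppose a minimal almost split morphism. Thus they do not apply, for instance, to the category of all modules over a ring.

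In this article we ask whether the criterion holds without the Krull-Schmidt hypothesis. We work in an extriangulated category $\CA$, which covers the stable exact sequences of any preabelian category as well as the triangles of any triangulated category. Our main result, Theorem \ref{thm:main}, says that all six conditions are equivalent (for $Y\neq0$) in each of three situations: first, if no object of $\CA$ has infinitely many non-zero orthogonal idempotent endomorphisms; second, if $\CA$ is complete and cocomplete and its filtered colimits are exact, or dually; and third, if $\CA$ is the homotopy category of a compactly generated stable $\infty$-category. The first situation already contains Shah's theorem. The second includes all Grothendieck categories, and the third includes the unbounded derived category of any ring.

In the last two situations, the main step is to deduce from irreducibility alone that $Z$ is finitely presented. The closest earlier result is due to \v{S}aroch \cite[Thm. 4.4]{Saroch}. Answering a question of Auslander and a conjecture of Krause \cite{Krause-flat}, he showed that the codomain of a right almost split morphism of modules is finitely presented, and he noted that the same is true in finitely accessible additive categories. We borrow his idea of combining a tree module with a Hunter-type counting argument. We give a variant of the construction that uses neither elements nor finitely presented generators. As a by-product, \v{S}aroch's theorem extends to all Grothendieck categories and to compactly generated stable $\infty$-categories (see Theorem \ref{thm:ras}).

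The unrestricted statement, on the other hand, is false. There is a complete and cocomplete abelian category, with exact products and coproducts, containing a short exact sequence of two irreducible morphisms that is not an Auslander-Reiten sequence (see Example \ref{exa:chu}). There is also a triangulated counterexample and, if a strongly compact cardinal exists, a locally presentable abelian one.

In \S\ref{sec:prelims} we fix terminology. In \S\ref{sec:extri} we establish what is true in every extriangulated category. The tree construction and the main theorem occupy \S\ref{sec:large}, and \S\ref{sec:examples} contains the counterexamples.

\section{Preliminaries}\label{sec:prelims}

Our categories are additive and locally small. They need not be skeletally small, and idempotents need not split.

\subsection{Irreducible and almost split morphisms}

\begin{defn}\cite[\S 2]{AR4}
Let $g\colon Y\to Z$ be a morphism. It is \emph{irreducible} if it is neither a section nor a retraction and, whenever $g=hv$, either $v$ is a section or $h$ is a retraction. It is \emph{right almost split} if the morphisms to $Z$ that factor through $g$ are exactly the non-retractions. It is \emph{right minimal} if every $b\in\End Y$ with $gb=g$ is invertible, and \emph{minimal right almost split} if it has both of the last two properties. The left-hand notions are dual.
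\end{defn}

An irreducible morphism has non-zero domain and codomain. It is also non-zero, as one sees by trying to factor it through the zero object.

A ring is local as soon as all its elements without a right inverse lie in one proper right ideal. In particular, the codomain of a right almost split morphism has local endomorphism ring. We will use two facts about an object $Z$ with $\End Z$ local.
\begin{enumerate}[(L1)]
\item If $(\,h_1\;\,h_2\,)\colon M_1\oplus M_2\to Z$ is a retraction, then so is $h_1$ or $h_2$.
\item If $a\in\End Z$ satisfies $ax=x$ for some non-zero $x\colon W\to Z$, then $a$ is invertible (because $1-a$ is not).
\end{enumerate}

\subsection{Extriangulated categories}

Let $(\CA,\BE,\mathfrak{s})$ be an extriangulated category in the sense of Nakaoka and Palu \cite{NP}. Thus each extension $\delta\in\BE(Z,X)$ is realised by an \emph{$\BE$-triangle}
\[
\xi\colon\quad X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Z\overset{\delta}{\dashrightarrow}.
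\]
For $u\colon X\to K$ and $h\colon M\to Z$, we write $u\delta\in\BE(Z,K)$ and $\delta h\in\BE(M,X)$ for the induced extensions. A \emph{morphism} from $\xi$ to an $\BE$-triangle $\xi'$ with data $f',g',\delta'$ is a triple $(a,b,c)$ with $bf=f'a$, $cg=g'b$ and $a\delta=\delta'c$. Only the following properties are needed; see \cite[Def. 2.12, Prop. 3.3, Cor. 3.6]{NP}.
\begin{enumerate}[(E1)]
\item The morphism $f$ is a weak kernel of $g$, and $g$ is a weak cokernel of $f$. Moreover, $h$ factors through $g$ if and only if $\delta h=0$, and $u$ factors through $f$ if and only if $u\delta=0$. In particular, $f$ is a section $\iff\delta=0\iff g$ is a retraction.
\item Any two of $a,b,c$ that satisfy the equation relating them can be completed to a morphism $(a,b,c)$. If two entries of a morphism are invertible, then so is the third.
\end{enumerate}

Triangulated categories and exact categories are extriangulated. A short exact sequence in a preabelian category is \emph{stable} if all its pullbacks and pushouts are short exact. The stable sequences form an exact structure \cite{SW}, and in a quasi-abelian category every short exact sequence is stable. We allow the groups $\BE(Z,X)$ to be large, since their size is never used for an exact category. Hence no smallness assumption is needed in these examples.

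\section{Auslander-Reiten theory in extriangulated categories}\label{sec:extri}

Throughout this section, $\xi\colon X\xrightarrow{f}Y\xrightarrow{g}Z\overset{\delta}{\dashrightarrow}$ is an $\BE$-triangle in an extriangulated category $\CA$.

\begin{defn}\label{def:six}
Following \cite[Thm. 4.19]{Shah}, we consider these conditions.
\begin{enumerate}[(i)]
\item $\xi$ is an \emph{Auslander-Reiten sequence}, i.e.\ $f$ is minimal left almost split and $g$ is minimal right almost split.
\item $\End X$ is local and $g$ is right almost split.
\item $\End Z$ is local and $f$ is left almost split.
\item $f$ is minimal left almost split.
\item $g$ is minimal right almost split.
\item $f$ and $g$ are irreducible.
\end{enumerate}
\end{defn}

The first proposition is essentially known (see \cite[Thm. 2.14]{AR4} and \cite[\S 2]{INP}). We give the proof so that it is clear that no hypothesis on $\CA$ is involved.

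\begin{prop}\label{prop:five}
Conditions \emph{(i)--(v)} are equivalent. If $Y\neq0$, then they imply \emph{(vi)}.
\end{prop}

\begin{proof}
Clearly (i) implies (ii)--(v). By duality, it suffices for the first statement to deduce (i) from each of (ii) and (v). In both cases $\delta\neq0$, so $f$ is not a section.

Suppose $u\colon X\to K$ does not factor through $f$, and realise $u\delta\neq0$ by $K\to E\xrightarrow{g'}Z$. Since $g'$ is not a retraction, $g'=gt$ for some $t$. Completing to a morphism $(s,t,1_Z)$ gives $su\delta=\delta$. If (ii) holds, then $1-su$ annihilates $\delta$ and so is not invertible; hence $su$ is invertible. If (v) holds, complete to an endomorphism $(su,b,1_Z)$ of $\xi$. Then $gb=g$, so $b$ is invertible, and hence so is $su$. In either case $u$ is a section. Therefore $f$ is left almost split, and both $\End X$ and $\End Z$ are local.

If $gb=g$, then $b=1-fp$ for some $p\colon Y\to X$. As $pf$ is not invertible, $1-pf$ is invertible, and hence so is $1-fp$. Thus $g$ is right minimal. Dually, $f$ is left minimal, and (i) holds.

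Now assume (i) and $Y\neq0$. If $rg=1_Y$, then $gr$ is a non-zero idempotent of the local ring $\End Z$, so $gr=1_Z$, which is impossible. Hence $g$ is not a section. If $g=hv$ and $h$ is not a retraction, then $h=gt$ for some $t$. By minimality $tv$ is invertible, so $v$ is a section. Thus $g$ is irreducible, and dually so is $f$.
\end{proof}

The next lemma is the extriangulated form of one implication in \cite[Prop. 2.7]{AR4} and \cite[Prop. 3.8]{Shah}.

\begin{lem}\label{lem:waist}
Suppose $f$ is irreducible. If $h\colon M\to Z$ satisfies $\delta h\neq0$, then $g$ factors through $h$.
\end{lem}

\begin{proof}
Realise $\delta h$ by $X\xrightarrow{f'}E\xrightarrow{g'}M$ and take a morphism $(1_X,b,h)$ to $\xi$. Then $f=bf'$ and $f'$ is not a section, so $b$ has a right inverse $s$. Hence $g=gbs=hg's$.
\end{proof}

\begin{lem}\label{lem:local}
Suppose $f$ and $g$ are irreducible. Then $\End Z$ is local and $\delta a=0$ for every non-invertible $a\in\End Z$. Dually, $\End X$ is local and $a\delta=0$ for every non-invertible $a\in\End X$.
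\end{lem}

\begin{proof}
Let $e\in\End Z$ be idempotent. As $\delta\neq0$, after possibly exchanging $e$ and $1-e$ we have $\delta e\neq0$. Lemma \ref{lem:waist} then gives $(1-e)g=0$. If also $\delta(1-e)\neq0$, then likewise $eg=0$, contradicting $g\neq0$. So $1-e=gt$ for some $t$, and $1-e=(1-e)gt=0$. Thus $\End Z$ has no non-trivial idempotents. Consequently, any section from a non-zero object to $Z$, and any retraction $Z\to Z$, is invertible.

Suppose $a\in\End Z$ and $\delta a\neq0$, so that $g=av$ for some $v$. If $v$ were a section, then it would be invertible and $\delta a=\delta gv^{-1}=0$. Hence $a$ is a retraction, and so is invertible. All non-invertible elements therefore lie in the proper right ideal $\{a\mid\delta a=0\}$, and $\End Z$ is local.
\end{proof}

By Lemma \ref{lem:local} and Proposition \ref{prop:five}, condition (vi) implies (i) unless there is a non-retraction $h\colon M\to Z$ with $\delta h\neq0$. We now show that such an $h$ must vanish on many summands isomorphic to $Y$.

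\begin{lem}\label{lem:summand}
Suppose $f$ and $g$ are irreducible, and let $h\colon M\to Z$ be a non-retraction with $\delta h\neq0$. Let $e\in\End M$ be an idempotent with $he=0$ (for example, $e=0$). Then there exist $w\colon Y\to M$ and $r\colon M\to Y$ such that
\[
rw=1_Y,\qquad hw=0,\qquad ew=0,\qquad re=0.
\]
In particular, $h$ is not right minimal.
\end{lem}

\begin{proof}
By Lemma \ref{lem:waist}, $g=hv$ for some $v$. Replacing $v$ by $(1-e)v$, we may assume $ev=0$. Since $g$ is irreducible, $v$ has a left inverse $r$. Replacing $r$ by $r(1-e)$, we may assume $re=0$.

Put $h_1=h(1-vr)=h-gr$. Then $\delta h_1=\delta h\neq0$ and $h_1e=0$. As before, $g=h_1v_1$ for some $v_1$ with $ev_1=0$. The morphism $w=v-(1-vr)v_1$ satisfies $rw=1_Y$, $hw=g-h_1v_1=0$ and $ew=0$. Finally, $h(1-wr)=h$, while $1-wr$ annihilates $w\neq0$.
\end{proof}

\begin{prop}\label{prop:finite}
Suppose $f$ and $g$ are irreducible. Then $\xi$ is an Auslander-Reiten sequence provided that one of the following holds.
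\begin{enumerate}[\upshape(1)]
\item For no object $M$ does $\End M$ contain an infinite set of non-zero orthogonal idempotents.
\item Some minimal right almost split morphism ends at $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Otherwise there is a non-retraction $h\colon M\to Z$ with $\delta h\neq0$. Given orthogonal idempotents $e_1,\ldots,e_n\in\End M$ annihilated by $h$, where $n\geq0$, apply Lemma \ref{lem:summand} to their sum. Then $e_{n+1}=wr$ is a non-zero idempotent, orthogonal to the previous ones and annihilated by $h$. So (1) fails. If $g_0$ were as in (2), then $h$ would factor through $g_0$ and so $\delta g_0\neq0$. By Lemma \ref{lem:summand}, $g_0$ would not be right minimal.
\end{proof}

\section{Auslander-Reiten theory in categories with exact filtered colimits}\label{sec:large}

Until Theorem \ref{thm:main}, we assume that $\CA$ is of one of the following two types.
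\begin{enumerate}[(A)]
\item $\CA$ is a complete and cocomplete additive category in which filtered colimits commute with kernels, and hence with all finite limits. It may carry any extriangulated structure.
\item $\CA$ is the homotopy category of a compactly generated stable $\infty$-category $\CC$, with its usual triangulated structure and suspension $\Sigma$.
\end{enumerate}
An object $Z$ is \emph{finitely presented} if $\Hom(Z,-)$ commutes with directed colimits. In type (B) this means that $Z$ is compact.

In type (B), diagrams and their limits and colimits are formed in $\CC$, whereas $\Hom$, equations and factorisations refer to $\CA$. We use the following standard facts (see \cite[Ch. 5]{HTT} and \cite[\S\S 1.1, 1.4.4]{HA}). The $\infty$-category $\CC$ is complete and cocomplete; its pushout and pullback squares coincide; colimits commute with finite limits; and every object is a directed colimit of compact objects. In particular, every non-zero object receives a non-zero morphism from a compact one.

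The following term lets us treat the two types together.

\begin{defn}
A morphism $a\colon U\to U'$ is \emph{visible} if, in type (A), $a\neq0$; or if, in type (B), $ax\neq0$ for some $x\colon W\to U$ with $W$ compact (i.e.\ $a$ is not a phantom).
\end{defn}

Visible morphisms are non-zero, and the identity of a non-zero object is visible.

\begin{lem}\label{lem:visible}
Let $M=\colim M_i$ be a directed colimit, with morphisms $\mu_i\colon M_i\to M$ and $\mu_{ji}\colon M_i\to M_j$. Let $a\colon U\to U'$ be visible.
\begin{enumerate}[\upshape(1)]
\item For any $y\colon U\to M$, there is $x\colon W\to U$ such that $ax$ is visible and $yx$ factors through some $\mu_i$.
\item For any $y\colon U\to M_i$ with $\mu_iy=0$, there is $x\colon W\to U$ such that $ax$ is visible and $\mu_{ji}yx=0$ for some $j\geq i$.
\end{enumerate}
If $U$ is finitely presented, then we may take $x=1_U$.
\end{lem}

\begin{proof}
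In type (B), take any $x$ with compact domain and $ax\neq0$. In type (A), $U$ is the colimit of the pullbacks $U\times_MM_i$ in (1), and of the kernels $\Ker(\mu_{ji}y)$ in (2). So $a$ is non-zero on one of these objects. The last statement is clear.
\end{proof}

By a \emph{chain} we mean a diagram $(C_\gamma)_{\gamma<\theta}$ indexed by a non-zero limit ordinal $\theta$. We write $c_{\beta\gamma}\colon C_\gamma\to C_\beta$ for its transition morphisms and $c_\gamma$ for the morphism from $C_\gamma$ to the colimit.

\begin{lem}\label{lem:chain}
If $Z$ is not finitely presented, then $Z$ is the colimit of a chain for which no $c_\gamma$ is a retraction.
\end{lem}

\begin{proof}
Suppose there is no such chain. We claim that if $M=\colim_{i\in I}M_i$ is a directed colimit and $m\colon M\to Z$ is a retraction, then some $m\mu_i$ is a retraction.

If the diagram is a chain, pull it back along a right inverse of $m$. This gives a chain with colimit $Z$ in which each $c_\gamma$ factors through $m\mu_\gamma$, so the claim holds. In general we use induction on $|I|$, the finite case being trivial. An infinite $I$ is the union of a well-ordered increasing family of directed subsets $I_\gamma$ of smaller cardinality \cite[Lem. 1.6]{AdRo}. Then $M$ is the colimit of the chain $(\colim_{I_\gamma}M_i)_\gamma$. We apply the chain case and then the induction hypothesis.

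In type (B), the claim shows that $Z$ is a retract of a compact object. In type (A), apply it to the two systems in the proof of Lemma \ref{lem:visible}, with $U=Z$. It shows that $\colim\Hom(Z,M_i)\to\Hom(Z,M)$ is surjective and injective, respectively. In both types $Z$ is finitely presented.
\end{proof}

The object $L$ below is our version of the tree module of \cite[\S 3]{Saroch}, and Step 3 of the proof corresponds to \cite[Lem. 4.1]{Saroch}.

\begin{prop}\label{prop:tree}
Let $Z$ be the colimit of a chain $(C_\gamma)_{\gamma<\theta}$, and let $g\colon Y\to Z$ be a non-retraction. Then there is a morphism $h\colon L\to Z$ that does not factor through $g$ and has the following property.
\begin{itemize}
\item[$(*)$] For every visible $a\colon U\to U'$ and every $y\colon U\to L$, there exist $x\colon W\to U$, $e\in\End L$, $\gamma<\theta$ and $p\colon L\to C_\gamma$ such that $ax$ is visible, $eyx=yx$ and $he=c_\gamma p$. If $U$ is finitely presented, then we may take $x=1_U$.
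\end{itemize}
If, in addition, $\End Z$ is local and no $c_\gamma$ is a retraction, then $h$ is not a retraction.
\end{prop}

\begin{proof}
We write $C^T$ for a product and $C^{(T)}$ for a coproduct of copies of $C$. In type (B), complete $g$ to a triangle $X\to Y\xrightarrow{g}Z\xrightarrow{\delta}\Sigma X$ and note that $\delta\neq0$.

\emph{Step 1: the construction.} We choose non-empty sets $J_\gamma$, for $\gamma<\theta$, by recursion. Given $J_\beta$ for all $\beta<\gamma$, put
\[
T_\gamma=\prod_{\beta<\gamma}J_\beta,\qquad D_\gamma=\prod_{\beta<\gamma}C_\beta^{T_\beta}.
\]
In type (A), choose $J_\gamma$ with $|J_\gamma|\geq|\Hom(D_\gamma,Y)|$. In type (B), let $\lambda_\gamma$ be an infinite cardinal with $\lambda_\gamma\geq|\Hom(\Sigma^nD_\gamma,X)|$ for all $n\geq0$, and choose $J_\gamma$ with $|J_\gamma|\geq\lambda_\gamma^{|\theta|}$. Let $\Omega=\prod_{\gamma<\theta}J_\gamma$. Each $\eta\in\Omega$ has restrictions $\eta|_\gamma\in T_\gamma$.

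Put $E_\gamma=\prod_{\gamma\leq\beta<\theta}C_\beta^{T_\beta}$, so that $E_0=D_\gamma\oplus E_\gamma$. With the projections, $(E_\gamma)$ is a chain. More precisely, it is the product, over all pairs $(\beta,t)$ with $t\in T_\beta$, of the chains $R_\beta$ that are constant with value $C_\beta$ for $\gamma\leq\beta$ and zero afterwards. Since $R_\beta$ is the right Kan extension of $C_\beta$ from $\{\beta\}$, there is a canonical morphism of chains $(C_\gamma)\to R_\beta$, given by $c_{\beta\gamma}$ for $\gamma\leq\beta$. For $\eta\in\Omega$, consider the morphism $(C_\gamma)\to(E_\gamma)$ whose $(\beta,t)$-component is this canonical morphism if $t=\eta|_\beta$, and zero otherwise. As $\eta$ varies, we obtain a morphism of chains $b_\gamma\colon C_\gamma^{(\Omega)}\to E_\gamma$.

Let $(L_\gamma)$ be the pullback of $(b_\gamma)$ along the projections $E_0\to E_\gamma$, where $E_0$ is viewed as a constant chain. Thus $L_\gamma\cong D_\gamma\oplus C_\gamma^{(\Omega)}$, and the morphism $L_\gamma\to E_0$ is $1\oplus b_\gamma$. Taking colimits gives a morphism $\pi\colon L\to E_0$ and a sequence
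\[
D\xrightarrow{\ \iota\ }L\xrightarrow{\ q\ }Z^{(\Omega)},\qquad\text{where }D=\colim D_\gamma\text{ and }L=\colim L_\gamma.
\]
In type (A), $q$ is the cokernel of $\iota$; in type (B), this is a cofibre sequence. For $I\subseteq\Omega$, let $\sigma_I\colon Z^{(\Omega)}\to Z$ be the identity on the summands indexed by $I$ and zero on the others. Put $h_I=\sigma_Iq$.

\emph{Step 2: every $h_I$ has property $(*)$.} The object $L_\gamma$ is the directed colimit of its summands $D_\gamma\oplus C_\gamma^S$ with $S\subseteq\Omega$ finite. Applying Lemma \ref{lem:visible} (1) twice, we find $x$ such that $ax$ is visible and $yx$ factors through the canonical morphism
\[
j\colon P=D_\gamma\oplus C_\gamma^S\longrightarrow L
\]
for some $\gamma$ and $S$. For $\beta\geq\gamma$, the transition morphism $L_\gamma\to L_\beta$ lies over $c_{\beta\gamma}^{(\Omega)}$, so it carries $D_\gamma\oplus C_\gamma^S$ into $D_\beta\oplus C_\beta^S$. We may therefore increase $\gamma$ until the restrictions $\eta|_\gamma$, for $\eta\in S$, are distinct.

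Let $\rho\colon L\to P$ be $\pi$ followed by the projection of $E_0$ onto $D_\gamma$ and the factors indexed by $(\gamma,\eta|_\gamma)$ with $\eta\in S$. By the definition of $b_\gamma$, we have $\rho j=1_P$. Hence $e=j\rho$ satisfies $eyx=yx$. The morphism $h_Ij$ is zero on $D_\gamma$, and is $c_\gamma$ or zero on each copy of $C_\gamma$. So $h_Ie$ factors through $c_\gamma$.

\emph{Step 3: some $h_I$ does not factor through $g$.} Suppose that $h_I=gt_I$ for every $I\subseteq\Omega$.

In type (A), we have
\[
|\Hom(D,Y)|\leq\prod_{\gamma<\theta}|\Hom(D_\gamma,Y)|\leq|\Omega|<2^{|\Omega|}.
\]
Thus $t_I\iota=t_{I'}\iota$ for some $I\neq I'$, and $t_I-t_{I'}=tq$ for some $t$. Since $q$ is epic, $gt=\sigma_I-\sigma_{I'}$. Restricting to a summand indexed by an element of exactly one of $I,I'$ shows that $g$ is a retraction, a contradiction.

In type (B), we have $\delta\sigma_Iq=0$, so each $\delta\sigma_I$ factors through $Z^{(\Omega)}\to\Sigma D$. The $\delta\sigma_I$ are pairwise distinct because $\delta\neq0$. Hence $|\Hom(D,X)|\geq2^{|\Omega|}$. To bound this set from above, filter the nerve of $\theta$ by its skeleta. This expresses $D$ as the colimit of a sequence $0=D^{-1}\to D^0\to D^1\to\cdots$ in which the cofibre of $D^{n-1}\to D^n$ is
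\[
\coprod_{\gamma_0<\cdots<\gamma_n<\theta}\Sigma^nD_{\gamma_0}.
\]
Put $\nu=\prod_{\gamma<\theta}\lambda_\gamma^{|\theta|}$, so that $\nu^{\aleph_0}=\nu\leq|\Omega|$. By induction on $n$, the groups $\Hom(D^n,X)$ and $\Hom(\Sigma D^n,X)$ have at most $\nu$ elements. The triangle $\coprod D^n\to\coprod D^n\to D\to\coprod\Sigma D^n$ now gives $|\Hom(D,X)|\leq\nu\leq|\Omega|$, again a contradiction.

\emph{Step 4: the last statement.} Let $h=h_I$ be given by Step 3, and suppose $hs=1_Z$. Apply $(*)$ with $a=1_Z$ and $y=s$. Then $x\neq0$ and $hesx=hsx=x$. By (L2), $hes=c_\gamma ps$ is invertible, so $c_\gamma$ is a retraction.
\end{proof}

The extension of \v{S}aroch's theorem is now immediate.

\begin{thm}\label{thm:ras}
In a category of type \emph{(A)} or \emph{(B)}, the codomain of any right almost split morphism is finitely presented.
\end{thm}

\begin{proof}
If $g\colon Y\to Z$ is right almost split, then $\End Z$ is local. If $Z$ were not finitely presented, then Lemma \ref{lem:chain} and Proposition \ref{prop:tree} would produce a non-retraction to $Z$ that does not factor through $g$.
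\end{proof}

Under condition (vi), we do not yet know that non-retractions factor through $g$, so a further argument is required.

\begin{prop}\label{prop:fp}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z\overset{\delta}{\dashrightarrow}$ be an $\BE$-triangle in a category of type \emph{(A)} or \emph{(B)}. If $f$ and $g$ are irreducible, then $Z$ is finitely presented.
\end{prop}

\begin{proof}
Suppose not, and let $(C_\gamma)$ be a chain as in Lemma \ref{lem:chain}. By Lemma \ref{lem:local}, the rings $\End X$ and $\End Z$ are local.

\emph{Case 1: $f$ is visible.} This is always so in type (A). Proposition \ref{prop:tree} gives a non-retraction $h\colon L\to Z$ with property $(*)$ and with $\delta h\neq0$. By Lemma \ref{lem:waist}, $g=hv$ for some $v$. Applying $(*)$ with $a=f$ and $y=vf$, we obtain $x,e,\gamma,p$ such that
\[
fx\text{ is visible},\qquad (1-e)vfx=0,\qquad he=c_\gamma p.
\]
Note that $c_\gamma pvfx=hvfx=gfx=0$. By Lemma \ref{lem:visible} (2), after precomposing $x$ with a further morphism and replacing $p$ by some $c_{\beta\gamma}p$, we may also assume that $pvfx=0$. Consider the factorisation
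\[
g=hev+h(1-e)v=\begin{pmatrix}c_\gamma&h\end{pmatrix}\begin{pmatrix}pv\\(1-e)v\end{pmatrix}
\]
through $C_\gamma\oplus L$. The column annihilates $fx\neq0$, so it is not a section. The row is not a retraction, by (L1). This contradicts the irreducibility of $g$.

\emph{Case 2: $\CA$ is of type \emph{(B)} and $f$ is not visible.} We regard $\delta$ as a morphism $Z\to\Sigma X$. Choose a non-zero $x\colon W\to X$ with $W$ compact. Since $fx=0$, we have $\Sigma x=\delta h_0$ for some $h_0\colon\Sigma W\to Z$. By Lemma \ref{lem:waist}, $g$ factors through $h_0$. As $Z$ is not compact, $h_0$ is not a retraction. So $Y$ is a retract of $\Sigma W$, and is therefore compact.

It follows that $g$ lifts to some term of the chain, and we discard the earlier terms. Let $\overline{C}_\gamma$ be the cofibre of $Y\to C_\gamma$. These objects form a chain with colimit $\Sigma X$, and $c_\gamma$ is the pullback of $\overline{c}_\gamma\colon\overline{C}_\gamma\to\Sigma X$ along $\delta$. Since no $c_\gamma$ is a retraction,
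\begin{equation}\label{eq:nofactor}
\delta\text{ does not factor through any }\overline{c}_\gamma.
\end{equation}
In particular, no $\overline{c}_\gamma$ is a retraction. Nor is $\delta$ a retraction, because $f\neq0$.

We may thus apply Proposition \ref{prop:tree} to $\delta$ and the chain $(\overline{C}_\gamma)$. We get a non-retraction $h\colon L\to\Sigma X$, with property $(*)$, that does not factor through $\delta$. Lemma \ref{lem:waist} applies to the rotated triangle $Y\xrightarrow{g}Z\xrightarrow{\delta}\Sigma X\to\Sigma Y$, because $g$ is irreducible, and gives $\delta=hv$ for some $v\colon Z\to L$. As $Y$ is compact and non-zero, $(*)$ yields $e\in\End L$ such that $(1-e)vg=0$ and $he$ factors through some $\overline{c}_\gamma$. Write $(1-e)v=t\delta$ with $t\colon\Sigma X\to L$. The endomorphism $ht$ of $\Sigma X$ is not invertible, so $ht\delta=0$ by Lemma \ref{lem:local}. Hence $\delta=hev+ht\delta=hev$, contrary to \eqref{eq:nofactor}.
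\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\xi\colon X\xrightarrow{f}Y\xrightarrow{g}Z\overset{\delta}{\dashrightarrow}$ be an $\BE$-triangle, with $Y\neq0$, in an extriangulated category $\CA$. Then conditions \emph{(i)--(v)} of Definition \ref{def:six} are equivalent and imply \emph{(vi)}. All six conditions are equivalent in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item No endomorphism ring in $\CA$ contains an infinite set of non-zero orthogonal idempotents.
\item $\CA$ is complete and cocomplete, and either filtered colimits commute with kernels or cofiltered limits commute with cokernels.
\item $\CA$ is the triangulated homotopy category of a compactly generated stable $\infty$-category.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:five}, it remains to deduce (i) from (vi). Case (a) is Proposition \ref{prop:finite} (1).

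In case (c), the object $Z$ has local endomorphism ring by Lemma \ref{lem:local} and is compact by Proposition \ref{prop:fp}. Krause \cite[Thm. 2.2]{Krause-Brown} has shown that, in a compactly generated triangulated category, any such object is the third term of an Auslander-Reiten triangle. In particular, a minimal right almost split morphism ends at $Z$, and Proposition \ref{prop:finite} (2) applies.

In case (b), conditions (i) and (vi) are self-dual, so we may assume that $\CA$ is of type (A). Then $Z$ is finitely presented by Proposition \ref{prop:fp}. If (i) fails, there is a non-retraction $h_0\colon M_0\to Z$ with $\delta h_0\neq0$. By transfinite recursion we construct a well-ordered system of epimorphisms $M_0\to M_1\to\cdots\to M_\alpha\to\cdots$, together with compatible non-retractions $h_\alpha\colon M_\alpha\to Z$. Since $h_0$ factors through $h_\alpha$, we will always have $\delta h_\alpha\neq0$.

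Given $h_\alpha$, Lemma \ref{lem:summand} provides a section $w_\alpha\colon Y\to M_\alpha$ with $h_\alpha w_\alpha=0$. Let $M_{\alpha+1}=\Cok w_\alpha$ and let $h_{\alpha+1}$ be the induced morphism. As $M_\alpha\to M_{\alpha+1}$ is a retraction and $h_\alpha$ is not, $h_{\alpha+1}$ is not a retraction. At a limit ordinal $\alpha$, take the colimit. A right inverse of $h_\alpha$ would factor through some $M_\beta$ with $\beta<\alpha$, because $Z$ is finitely presented. So $h_\alpha$ is not a retraction.

Each $M_0\to M_\alpha$ is epic, so the groups $\Hom(M_\alpha,Y)$ form a descending family of subgroups of $\Hom(M_0,Y)$. This family decreases strictly at every successor step, because a left inverse of $w_\alpha$ does not factor through $\Cok w_\alpha$. That is impossible once the length of the system exceeds the cardinality of $\Hom(M_0,Y)$.
\end{proof}

\begin{cor}\label{cor:qab}
Let $\CA$ be a category satisfying \emph{(a)} or \emph{(b)} of Theorem \ref{thm:main}. If $\CA$ is preabelian, then \emph{(i)--(vi)} are equivalent for every stable short exact sequence. If $\CA$ is quasi-abelian, then they are equivalent for every short exact sequence.

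In particular, a short exact sequence in a Grothendieck category is an Auslander-Reiten sequence if and only if both its morphisms are irreducible, and its last term is then finitely presented.
\end{cor}

\begin{proof}
Use the exact structure given by the stable sequences. If $Y=0$, then $X=Z=0$ and all six conditions fail. Otherwise Theorem \ref{thm:main} applies. Grothendieck categories are of type (A), so the final assertion follows from Proposition \ref{prop:fp}.
\end{proof}

\begin{rem}
Hypothesis (a) holds in every Krull-Schmidt category, so Corollary \ref{cor:qab} contains \cite[Thm. 4.19]{Shah}. It also holds in any abelian category with noetherian objects, and whenever all endomorphism rings are noetherian. Hypothesis (b) holds in every locally finitely presentable additive category, such as the quasi-abelian category of torsion-free abelian groups.
\end{rem}

\section{Examples}\label{sec:examples}

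We now show that Theorem \ref{thm:main} fails if no hypothesis is placed on $\CA$. Let $k$ be a field. The category in the first example is the Chu construction on vector spaces (see the appendix of \cite{Barr}).

\begin{example}\label{exa:chu}
Let $\CP$ be the category whose objects are pairs $M=(V,W)$ of $k$-vector spaces equipped with a bilinear map $\langle-,-\rangle\colon V\times W\to k$, possibly degenerate. A morphism $(V,W)\to(V',W')$ is a pair of linear maps $a\colon V\to V'$ and $b\colon W'\to W$ such that $\langle av,w'\rangle=\langle v,bw'\rangle$ for all $v\in V$ and $w'\in W'$.

The kernel of $(a,b)$ is $(\Ker a,\Cok b)$ and its cokernel is $(\Cok a,\Ker b)$. It follows that $\CP$ is abelian. It has exact coproducts $(\bigoplus V_i,\prod W_i)$ and exact products $(\prod V_i,\bigoplus W_i)$. Exchanging $V$ and $W$ defines a duality of $\CP$.

Put $X=(0,k)$, $Y=(k,k)$ and $Z=(k,0)$, where the pairing on $Y$ is multiplication. There is a short exact sequence
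\[
\xi\colon\quad X\xrightarrow{\ f=(0,1)\ }Y\xrightarrow{\ g=(1,0)\ }Z,
\]
and the duality exchanges $f$ and $g$. For $M=(V,W)$, we have natural identifications
\[
\Hom(Y,M)=V,\quad\Hom(M,Y)=W,\quad\Hom(X,M)=W^*,\quad\Hom(M,Z)=V^*.
\]
Under these, $vf=\langle v,-\rangle$, $gw=\langle-,w\rangle$ and $wv=\langle v,w\rangle\cdot1_Y$ for $v\in V$ and $w\in W$. Thus $X\oplus Y$ is a projective generator, and $Y\oplus Z$ is injective.

The morphism $g$ is not a retraction since $\Hom(Z,Y)=0$, and it is not a section since $gf=0$ and $f\neq0$. Suppose $g=hv$ with $v\colon Y\to M$. If $vf\neq0$, then $\langle v,w\rangle=1$ for some $w\in W$, so $v$ is a section. If $vf=0$, then $v=v'g$ for some $v'$. In this case $hv'g=g$, so $hv'=1_Z$ and $h$ is a retraction. Hence $g$ is irreducible, and by duality so is $f$.

Now let $M=(k^{(\mathbb{N})},k^{(\mathbb{N})})$ with the standard pairing, and let $h\colon M\to Z$ be the functional that sums the coordinates. The pairing is non-degenerate, so $\Hom(Z,M)=0$ and $h$ is not a retraction. But $h$ is not of the form $\langle-,w\rangle$, so it does not factor through $g$. Therefore $\xi$ satisfies (vi) and none of (i)--(v).
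\end{example}

\begin{example}\label{exa:derived}
The triangle determined by $\xi$ is a counterexample in the bounded derived category $\mathsf{D}^b(\CP)$. Since $\CP$ is a full subcategory, $g$ is still not a section, a retraction or right almost split. Suppose $g=hv$ with $v\colon Y\to M$ in $\mathsf{D}^b(\CP)$. If $vf=0$, then $v$ factors through $g$ and, as $\End Z=k$, we see as before that $h$ is a retraction. If $vf\neq0$, then $H^0(v)f\neq0$ because $X$ is projective. So $H^0(v)$ has a left inverse in $\CP$. As $Y$ is injective, this left inverse is induced by a morphism $M\to Y$, which is then left inverse to $v$. Thus $g$ is irreducible, and dually so is $f$.
\end{example}

One might hope to replace the exactness of filtered colimits by local presentability. The next example shows that this is false if a strongly compact cardinal exists.

\begin{example}\label{exa:presentable}
Let $k$ be countable and let $\kappa$ be strongly compact. So $\kappa$ is inaccessible, and every $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Let $\CP_\kappa\subseteq\CP$ consist of the objects with $\dim V,\dim W<\kappa$. This is a skeletally small abelian category with $\kappa$-small colimits, and its $\Hom$-sets have cardinality less than $\kappa$.

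Its completion $\CA$ under $\kappa$-directed colimits is locally $\kappa$-presentable, and contains $\CP_\kappa$ as a full subcategory closed under finite limits and colimits. Moreover, $\CA$ is abelian, since each of its morphisms is a $\kappa$-directed colimit of morphisms of $\CP_\kappa$ and such colimits are exact. The morphism $h$ of Example \ref{exa:chu} shows that $\xi$ is not an Auslander-Reiten sequence in $\CA$.

However, every irreducible morphism $a\colon U\to U'$ of $\CP_\kappa$ stays irreducible in $\CA$. Indeed, suppose $a=wu$ with $u\colon U\to K$, where $w$ is not a retraction. Write $K=\colim K_i$ as a $\kappa$-directed colimit of objects of $\CP_\kappa$, with morphisms $\mu_i$ and $\mu_{ji}$. After passing to a cofinal subset, $u=\mu_iu_i$ for a compatible family $u_i\colon U\to K_i$. No $w\mu_i$ is a retraction, so each $u_i$ has a left inverse $r_i$. Choose a $\kappa$-complete ultrafilter on the index set that contains all the sets $\{j\mid j\geq i\}$. For fixed $i$, the function $j\mapsto r_j\mu_{ji}\in\Hom(K_i,U)$ takes fewer than $\kappa$ values. It is therefore constant, with value $\rho_i$ say, on a set in the ultrafilter. The $\rho_i$ are compatible and satisfy $\rho_iu_i=1_U$, so they define a left inverse of $u$.
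\end{example}

Lastly, we explain why stability appears in Corollary \ref{cor:qab}. A short exact Auslander-Reiten sequence in a preabelian category is always stable: its pullback along a non-retraction splits, its pullback along a retraction adds a split summand, and dually for pushouts. Stability is not implied by (iii), (iv) and (vi), even in a semi-abelian, Krull-Schmidt category.

\begin{example}\label{exa:rump}
Order $\{1,\ldots,6\}$ by $1<2<5$, $3<2$, $1<4<5$ and $3<6<5$. Let $\CA$ be the additive hull of the $k$-linearisation of this poset, with indecomposables $P_1,\ldots,P_6$. So $\Hom(P_i,P_j)$ is $k$ if $i\leq j$, and is zero otherwise. Up to duality, this is the semi-abelian category of \cite[Exa. 1]{Rump}. Applying $\Hom(P_i,-)$ and $\Hom(-,P_i)$ shows that
\[
P_1\xrightarrow{\ f=\begin{psmallmatrix}1\\-1\end{psmallmatrix}\ }P_2\oplus P_4\xrightarrow{\ g=(\,1\;\,1\,)\ }P_5
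\]
is short exact. The morphism $f$ is minimal left almost split, and $g$ is a component of the minimal right almost split morphism $P_2\oplus P_4\oplus P_6\to P_5$. Both are therefore irreducible by \cite[Thm. 2.4]{AR4}. But $P_6\to P_5$ does not factor through $g$. Thus (iii), (iv) and (vi) hold, whereas (i), (ii) and (v) fail.
\end{example}

Two questions remain. We do not know whether the large cardinal in Example \ref{exa:presentable} can be avoided. Nor do we know whether Theorem \ref{thm:main} (c) holds for compactly generated triangulated categories without an enhancement, since our proof uses homotopy colimits of uncountable chains.

\begin{thebibliography}{99}

\bibitem{AdRo} J. Ad\'amek and J. Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge Univ. Press, 1994.

\bibitem{AR4} M. Auslander and I. Reiten, \emph{Representation theory of Artin algebras IV: Invariants given by almost split sequences}, Comm. Algebra 5 (1977), 443--518.

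\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation theory of Artin algebras}, Cambridge Stud. Adv. Math. 36, Cambridge Univ. Press, 1995.

\bibitem{Barr} M. Barr, \emph{$*$-Autonomous categories}, with an appendix by P.-H. Chu, Lecture Notes in Math. 752, Springer, 1979.

\bibitem{INP} O. Iyama, H. Nakaoka and Y. Palu, \emph{Auslander--Reiten theory in extriangulated categories}, arXiv:1805.03776.

\bibitem{Krause-Brown} H. Krause, \emph{Auslander--Reiten theory via Brown representability}, $K$-Theory 20 (2000), 331--344.

\bibitem{Krause-flat} H. Krause, \emph{Morphisms determined by objects and flat covers}, arXiv:1403.6039.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ. Press, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

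\bibitem{Rump} W. Rump, \emph{A counterexample to Raikov's conjecture}, Bull. Lond. Math. Soc. 40 (2008), 985--994.

\bibitem{Saroch} J. \v{S}aroch, \emph{On the non-existence of right almost split maps}, Invent. Math. 209 (2017), 463--479; arXiv:1504.01631.

\bibitem{Shah} A. Shah, \emph{Auslander-Reiten theory in quasi-abelian and Krull-Schmidt categories}, J. Pure Appl. Algebra 224 (2020), 98--124; arXiv:1809.11043.

\bibitem{SW} D. Sieg and S.-A. Wegner, \emph{Maximal exact structures on additive categories}, Math. Nachr. 284 (2011), 2093--2100.

\end{thebibliography}

\end{document}
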